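\documentclass[11pt]{article}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem*{rmk}{Remark}
\newtheorem*{rmks}{Remarks}
\numberwithin{equation}{section}

\newcommand{\Z}{\mathbb Z}
\newcommand{\R}{\mathbb R}
\newcommand{\N}{\mathbb N}
\newcommand{\F}{\mathbb F}
\newcommand{\Sym}{\mathrm{Sym}}
\newcommand{\BB}{\mathbf B}
\newcommand{\cB}{\mathcal B}
\newcommand{\cC}{\mathcal C}
\newcommand{\cF}{\mathcal F}
\newcommand{\cG}{\mathcal G}
\newcommand{\cL}{\mathcal L}
\newcommand{\cM}{\mathcal M}
\newcommand{\cS}{\mathcal S}
\newcommand{\eps}{\varepsilon}

\title{The homology of singular braid groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
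Let $SG_n$ be the singular braid group on $n$ strings, that is, the enveloping
group of the Baez--Birman monoid. Vershinin proved in 1998 that
$\Z\times\BB SG_\infty^+$ splits as $S^1\times\Omega^2S^2\times W$, where $W$
is an undetermined double loop space. We prove that
$\Z\times\BB SG_\infty^+\simeq\Omega^2(S^2\vee S^3\vee S^4)$, which identifies
the missing factor. We also compute the integral homology of $SG_n$ for every
$n$, its exact stable range, its cohomological dimension, and the homology of
the singular pure braid group.
\end{abstract}

\section{Introduction}

A {\it singular braid} is a braid whose strings may cross one another at
finitely many transverse double points. Up to isotopy, the singular braids on
$n$ strings form a monoid $SB_n$, which was introduced by Baez \cite{Bae} and
Birman \cite{Bir} in connection with knot invariants of finite type. It is
generated by the Artin braid group $B_n$, with its usual generators
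$\sigma_1,\dots,\sigma_{n-1}$, and by elements $\tau_1,\dots,\tau_{n-1}$,
subject to the additional relations
\[
\begin{array}{cl}
\sigma_i\tau_j=\tau_j\sigma_i\,,\quad \tau_i\tau_j=\tau_j\tau_i\quad
&\text{if } |i-j|\neq1\,,\\
\sigma_i\sigma_j\tau_i=\tau_j\sigma_i\sigma_j\quad&\text{if } |i-j|=1\,.
\end{array}
\]
The group with the same presentation is the {\it singular braid group} $SG_n$.
Fenn, Keyman and Rourke \cite{FKR} showed that it contains $SB_n$. Adding a
string on the right gives a homomorphism $SG_n\to SG_{n+1}$, and we denote the
direct limit by $SG_\infty$. We write $\BB G$ for the classifying space of $G$.

The homology of the ordinary braid groups is known from the work of Arnold
\cite{Arn}, Fuks \cite{Fuk}, Cohen \cite{Coh} and Vainshtein \cite{Vai}. In the
limit it is described by the equivalence
$\Z\times\BB B_\infty^+\simeq\Omega^2S^2$ (see \cite{Seg1}), where the
superscript stands for Quillen's plus construction. The corresponding problem
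for singular braids was taken up by Vershinin \cite{Ver}. He proved that
$\Z\times\BB SG_\infty^+$ is a double loop space, and that
\begin{equation}\label{eq:ver}
\Z\times\BB SG_\infty^+\simeq S^1\times\Omega^2S^2\times W
\end{equation}
for some double loop space $W$. Dasbach and Gemein \cite{DG} computed the
homology of $SG_3$. To our knowledge, the space $W$ has not been identified,
and the homology of $SG_n$ has not been computed for any $n\ge4$.

In this paper we settle both questions. The answer to the first one is the
following.

\begin{thm}\label{thm:plus}
There is an equivalence of double loop spaces
\[
\Z\times\BB SG_\infty^+\simeq\Omega^2(S^2\vee S^3\vee S^4)\,.
\]
\end{thm}

Let $\cL$ be the set of Lyndon words in three letters $x,y,z$. Give these
letters the {\it weights} $1,2,2$ and the {\it degrees} $1,2,3$, respectively,
and denote by $n(w)$ and $d(w)$ the total weight and the total degree of a word
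$w$. The number $M_d$ of words of degree $d$ in $\cL$ is determined by
$\prod_{d\ge1}(1-t^d)^{M_d}=1-t-t^2-t^3$, and the first values are
$1,1,2,2,4,5,10,15$. Let $S^3\langle3\rangle$ be the $3$--connected cover of
$S^3$.

\begin{cor}\label{cor:W}
The splitting \eqref{eq:ver} holds with
\[
W=\Omega^2(S^3\langle3\rangle)\times\prod_{d\ge3}(\Omega^2S^{d+1})^{M_d}\,.
\]
\end{cor}

Here and below, infinite products of spaces are weak products. In particular,
the Betti numbers of $SG_\infty$ grow exponentially. They begin with
$1,2,3,6,13,27,52$, while those of $B_\infty$ vanish from degree $2$ on.

We turn to the second question. Fix a field $\F$ of characteristic $p\ge0$.
For $d\ge2$ even, set
\[
P_d(u,t)=\begin{cases}
1+ut^{d-1}&\text{if } p=0\,,\\[4pt]
\displaystyle\prod_{j\ge0}\bigl(1+u^{p^j}t^{p^jd-1}\bigr)
\prod_{j\ge1}\bigl(1-u^{p^j}t^{p^jd-2}\bigr)^{-1}&\text{if } p>0\,,
\end{cases}
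\]
and, for $d\ge1$ odd, set $P_d(u,t)=P_{2d}(u^2,t)/(1-ut^{d-1})$. By convention,
$SG_0$ and $SG_1$ are trivial.

\begin{thm}\label{thm:hom}
\begin{enumerate}
\item For every field $\F$, we have
\[
\sum_{n,i\ge0}\dim H_i(SG_n;\F)\,u^nt^i=\prod_{w\in\cL}P_{d(w)}(u^{n(w)},t)\,.
\]
\item The group $H_i(SG_n;\Z)$ is finitely generated, and has no element of
order $p^2$ for any prime $p$.
\item For every abelian group $A$, the map $H_i(SG_n;A)\to H_i(SG_{n+1};A)$ is
an isomorphism if $n\ge2i$. For $A=\Z$ and $i\ge1$, it is not surjective if
$n=2i-1$.
\end{enumerate}
\end{thm}

By the universal coefficient theorem, (1) and (2) determine all the groups
$H_i(SG_n;\Z)$.

The {\it singular pure braid group} $SP_n$ is the kernel of the homomorphism
$SG_n\to\Sym_n$ which sends both $\sigma_i$ and $\tau_i$ to the transposition
$(i,i+1)$. Presentations of this group can be found in \cite{DG} and \cite{BK}.

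\begin{thm}\label{thm:pure}
Let $n\ge2$. The integral homology of $SP_n$ is free abelian, with Poincar\'e
polynomial
\[
\sum_{k=0}^{\lfloor n/2\rfloor}\frac{n!}{2^k\,k!\,(n-2k)!}\;t^k(1+t)^k
\prod_{j=1}^{n-k-1}(1+jt)\,.
\]
Both $SP_n$ and $SG_n$ have cohomological dimension $n-1+\lfloor n/2\rfloor$.
\end{thm}

Theorems \ref{thm:plus} and \ref{thm:hom} rest on the fact that the homology of
$SG_n$ is carried by the braids whose singular points lie inside disjoint
cables of two strings. To state it, let $B_{k,m}$ be the subgroup of $B_{k+m}$
made of the braids whose permutation preserves $\{1,\dots,k\}$, and put
\[
N_{k,m}=(B_2)^k\rtimes B_{k,m}\,,\qquad \hat N_{k,m}=(SG_2)^k\rtimes B_{k,m}\,,
\]
where $B_{k,m}$ acts by permuting the $k$ factors. Note that $B_2\cong\Z$ and
$SG_2\cong\Z^2$. Let $\eps\colon N_{k,m}\to\{\pm1\}$ be the sign of the induced
permutation of $\{1,\dots,k\}$, and let $A_\eps$ be the abelian group $A$ with
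$N_{k,m}$ acting through $\eps$. The {\it cabling map}
\[
\kappa\colon\hat N_{k,m}\to SG_{2k+m}
\]
replaces each of the first $k$ strings of a braid in $B_{k,m}$ by two parallel
strings, and sends the generators $\sigma_1,\tau_1$ of the $j$-th factor $SG_2$
to $\sigma_{2j-1},\tau_{2j-1}$. It is a homomorphism because, for
$\beta\in B_n$,
\begin{equation}\label{eq:frz}
\beta\sigma_i\beta^{-1}=\sigma_j\quad\Longrightarrow\quad
\beta\tau_i\beta^{-1}=\tau_j
\end{equation}
(see \cite{FRZ}, Theorem 7.1).

\begin{thm}\label{thm:split}
Let $A$ be an abelian group.
\begin{enumerate}
\item There are isomorphisms
\[
H_i(SG_n;A)\cong\bigoplus_{2k+m=n}H_{i-k}(N_{k,m};A_\eps)\,,
\]
under which the map induced by $SG_n\to SG_{n+1}$ is the sum of the maps
induced by the inclusions $N_{k,m}\to N_{k,m+1}$.
\item The cabling maps induce a surjection
$\bigoplus_{2k+m=n}H_i(\hat N_{k,m};A)\to H_i(SG_n;A)$.
\end{enumerate}
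\end{thm}

In Section 2 we recognize the summands of Theorem \ref{thm:split} in the Snaith
splitting of a double loop space, and this gives Theorem \ref{thm:hom}. In
Section 3 we construct a map from $\Omega^2(S^2\vee S^3\vee S^4)$ to
$\Z\times\BB SG_\infty^+$. It is onto in homology by Theorem \ref{thm:split},
and Theorem \ref{thm:hom} shows that the dimensions on both sides agree.
Theorems \ref{thm:pure} and \ref{thm:split} are proved in Section 4. There we
use Paris's decomposition of $SB_n$ as the semi-direct product of a graph monoid
with $B_n$ \cite{Par}, together with a description of the cliques of the
underlying graph (Lemma \ref{lem:cliques}), whose proof occupies Section 5.

\section{Theorem \ref{thm:split} implies Theorem \ref{thm:hom}}

Theorem \ref{thm:split} is taken for granted in this section and the next.

Let $F_r$ be the space of ordered $r$--tuples of distinct points of the plane.
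For a pointed space $X$, put $D_rX=(F_r)_+\wedge_{\Sym_r}X^{\wedge r}$ and
$D_0X=S^0$, where the subscript $+$ adds a disjoint base point. We need three
classical results.
\begin{itemize}
\item[(S)] (Snaith \cite{Sna}) If $X$ is a connected pointed CW complex, then
$H_j(\Omega^2\Sigma^2X;A)\cong\bigoplus_{r\ge0}\tilde H_j(D_rX;A)$.
\item[(H)] (Hilton \cite{Hil}) Let $e(x),e(y),e(z)$ be positive integers, and
extend $e$ additively to words. Then
\[
\Omega\bigl(S^{e(x)+1}\vee S^{e(y)+1}\vee S^{e(z)+1}\bigr)\simeq
\prod_{w\in\cL}\Omega S^{e(w)+1}\,.
\]
\item[(C)] (Cohen \cite{Coh}, Section 3) For $d\ge2$, the Poincar\'e series of
$\Omega^2S^{d+1}$ over $\F$ is $P_d(1,t)$. For every prime $p$, the homology of
the first mod $p$ Bockstein has the same Poincar\'e series as the rational
homology. Equivalently, $H_*(\Omega^2S^{d+1};\Z)$ has no element of order
$p^2$.
\end{itemize}

\begin{prop}\label{prop:loop}
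Let $a\ge1$, and let $L_a=\Omega^2(S^{2a+2}\vee S^{4a+3}\vee S^{4a+4})$. Then,
for every abelian group $A$ and every $j$,
\[
H_j(L_a;A)\cong\bigoplus_{n\ge0}H_{j-2an}(SG_n;A)\,.
\]
\end{prop}

\begin{proof}
Let $U=(S^1)_+\wedge S^{4a+1}$ and $X=U\vee S^{2a}$. Since
$U\simeq S^{4a+1}\vee S^{4a+2}$, we have $L_a\simeq\Omega^2\Sigma^2X$.
Expanding $X^{\wedge r}$, we get
\[
D_rX=\bigvee_{k+m=r}D_{k,m}\,,\qquad
D_{k,m}=(F_{k+m})_+\wedge_{\Sym_k\times\Sym_m}
\bigl(U^{\wedge k}\wedge(S^{2a})^{\wedge m}\bigr)\,.
\]
The manifold
\[
X_{k,m}=\bigl(F_{k+m}\times(S^1)^k\bigr)/(\Sym_k\times\Sym_m)
\]
is aspherical, with fundamental group $N_{k,m}$. The space $D_{k,m}$ is the
Thom space of the vector bundle over $X_{k,m}$ associated with the permutation
action of $\Sym_k\times\Sym_m$ on $(\R^{4a+1})^k\oplus(\R^{2a})^m$. With
$n=2k+m$, this bundle has rank $2an+k$. Since $4a+1$ is odd and $2a$ is even,
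its orientation character is $\eps$. So, the Thom isomorphism reads
\[
\tilde H_j(D_{k,m};A)\cong H_{j-2an-k}(N_{k,m};A_\eps)\,.
\]
We sum over $k$ and $m$, and apply (S) and Theorem \ref{thm:split}\,(1).
\end{proof}

\begin{lem}\label{lem:stab}
The map $H_j(N_{k,m};A_\eps)\to H_j(N_{k,m+1};A_\eps)$ is an isomorphism if
$m\ge2j$.
\end{lem}

\begin{proof}
Forgetting the last $m$ points defines a fiber bundle $X_{k,m}\to X_{k,0}$. Its
fiber $C_m$ is the space of unordered configurations of $m$ points in the plane
with $k$ punctures. Both the base and the fiber are aspherical, so we have an
extension
\[
1\to\pi_1(C_m)\to N_{k,m}\to N_{k,0}\to1\,,
\]
and $\eps$ factors through $N_{k,0}$. Adding a string gives a morphism from
this extension to the one for $m+1$, which is the identity on $N_{k,0}$.

Let $r=\lfloor m/2\rfloor$. By homological stability for configuration spaces
of open connected manifolds (\cite{Seg2}, Appendix to Section 5, and
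\cite{RW1}, Theorem A), the map $H_q(C_m;\Z)\to H_q(C_{m+1};\Z)$ is an
isomorphism for $q\le r$. The same then holds with coefficients in $A$. Hence
the morphism of Hochschild--Serre spectral sequences is an isomorphism on
$E^2_{s,q}$ for all $s$ and all $q\le r$. By induction on the page, it is on
every page bijective for $s+q\le r$, and surjective for $s+q=r+1$, $s\ge2$. It
is therefore an isomorphism on the abutments in degrees at most $r$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:hom}]
Apply (H) with $e(x)=2a+1$, $e(y)=4a+2$ and $e(z)=4a+3$. Then
$e(w)=d(w)+2a\,n(w)$ for every word $w$, and
\begin{equation}\label{eq:La}
L_a\simeq\prod_{w\in\cL}\Omega^2S^{d(w)+2a\,n(w)+1}\,.
\end{equation}
Only finitely many factors contribute to the homology in a given degree. The
class of finitely generated abelian groups with no element of order $p^2$ is
closed under finite sums, subgroups, $\otimes$ and $\mathrm{Tor}$. Thus (2)
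follows from (C), the K\"unneth formula and Proposition \ref{prop:loop}.

Let $R(u,t)=\sum_nR_n(t)u^n$ be the difference between the two sides of (1).
The definition of $P_d$ gives $P_{d+2b}(1,t)=P_d(t^{2b},t)$ for all $d,b\ge1$.
So, by (C) and \eqref{eq:La}, the right-hand side of (1) becomes the Poincar\'e
series of $L_a$ when $u=t^{2a}$. By Proposition \ref{prop:loop}, so does the
left-hand side. Hence $R(t^{2a},t)=0$ for all $a\ge1$. Suppose that $R\neq0$.
Let $n$ be minimal such that $R_n\neq0$, and let $t^i$ be the lowest power of
$t$ occurring in $R_n$. If $2a>i$, then the coefficient of $t^{2an+i}$ in
$R(t^{2a},t)$ is nonzero. This contradiction proves (1).

Now, let $n\ge2i$. In Theorem \ref{thm:split}\,(1), only the summands with
$k\le i$ can be nonzero, and all of these occur both for $SG_n$ and for
$SG_{n+1}$. For such a summand we have $m=n-2k\ge2(i-k)$, so Lemma
\ref{lem:stab} applies. This proves the first part of (3). Finally, the summand
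$H_0(N_{i,0};\Z_\eps)$ of $H_i(SG_{2i};\Z)$ is $\Z$ if $i=1$ and $\Z/2$ if
$i\ge2$, whereas the image of $H_i(SG_{2i-1};\Z)$ lies in the summands with
$k<i$.
\end{proof}

\begin{rmk}
The first Betti numbers of $SG_n$ are as follows.
\[
\begin{array}{c|cccccccc}
n\backslash i&0&1&2&3&4&5&6&7\\ \hline
2&1&2&1\\
3&1&2&2&1\\
4&1&2&3&4&3&1\\
5&1&2&3&6&8&5&1\\
6&1&2&3&6&12&16&11&3
\end{array}
\]
Torsion appears at $n=4$: we have $H_2(SG_n;\Z)\cong\Z^3\oplus(\Z/2)^2$ for all
$n\ge4$.
\end{rmk}

\section{Proof of Theorem \ref{thm:plus}}

By a {\it braided groupoid} we mean a small strict monoidal groupoid equipped
with a braiding. Morphisms are the functors which strictly preserve this
structure. The free braided groupoid on a groupoid $\cG$ is denoted by
$\cF(\cG)$. Its objects are the finite sequences of objects of $\cG$, and its
morphisms are the braids whose strings are labeled by morphisms of $\cG$.

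As Fiedorowicz observed, the classifying spaces of the colored braid groupoids
form an operad which is weakly equivalent to the operad of little squares. This
operad acts on $\BB\cC$ for every braided groupoid $\cC$, and $\BB\cF(\cG)$ is
the free algebra on $\BB\cG$ (see \cite{Fie} and \cite{Fre}, Chapters 5 and 6).
The recognition principle and the group completion theorem (\cite{May},
\cite{Seg1}, \cite{Coh}, \cite{MS}) thus take the following form.

\begin{thm}[Fiedorowicz, May, Segal]\label{thm:machine}
There are a functor $Y$ from braided groupoids to the homotopy category of
simply connected pointed CW complexes, and a natural $H$--map
$\gamma\colon\BB\cC\to\Omega^2Y(\cC)$, with the following properties.
\begin{enumerate}
\item The map $\gamma$ is the group completion of the topological monoid
$\BB\cC$. In particular, for every field $\F$, it identifies
$H_*(\Omega^2Y(\cC);\F)$ with the localization of the ring $H_*(\BB\cC;\F)$ at
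$\pi_0(\BB\cC)$.
\item For every groupoid $\cG$, the map $\Sigma^2(\BB\cG_+)\to Y(\cF(\cG))$
adjoint to the restriction of $\gamma$ to $\BB\cG$ is a homotopy equivalence.
\end{enumerate}
\end{thm}

The free braided groupoid on one object is $\cB=\bigsqcup_{n\ge0}B_n$, thus
$Y(\cB)\simeq S^2$. Let $\cS=\bigsqcup_{n\ge0}SG_n$, with juxtaposition as the
monoidal product. By \eqref{eq:frz}, the braiding of $\cB$ is also natural with
respect to the $\tau_i$'s. Hence $\cS$ is a braided groupoid and the inclusion
$\cB\to\cS$ is a morphism. Write $Y=Y(\cS)$. We have $\pi_0(\Omega^2Y)=\Z$ and
\begin{equation}\label{eq:gc}
\Omega^2Y\simeq\Z\times\BB SG_\infty^+
\end{equation}
(see \cite{Ver}, and \cite{RW2} for the general statement on homotopy
commutative monoids). This is the double loop structure meant in Theorem
\ref{thm:plus}. We denote by $\Omega^2_0$ the component of the constant loop.

\begin{lem}\label{lem:onto}
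There is a pointed map $h\colon S^2\vee S^3\vee S^4\to Y$ such that
$\Omega^2h$ is surjective in homology with coefficients in any field.
\end{lem}

\begin{proof}
Let $\cG=SG_1\sqcup SG_2$ be the full subgroupoid of $\cS$ on the objects $1$
and $2$. The inclusion of $\cG$ extends to a morphism
$\Phi\colon\cF(\cG)\to\cS$. The object of $\cF(\cG)$ formed by $k$ copies of
$2$ followed by $m$ copies of $1$ has automorphism group $\hat N_{k,m}$, and
$\Phi$ restricts on this group to the cabling map. By Theorem
\ref{thm:split}\,(2), $\BB\Phi$ is therefore surjective in homology. It is also
surjective on $\pi_0$, so the surjectivity in homology persists after both
rings are localized. By Theorem \ref{thm:machine}, $Y(\Phi)$ is thus a map
\[
g=(g_1,g_2)\colon S^2\vee\Sigma^2\bigl((\BB SG_2)_+\bigr)\to Y
\]
such that $\Omega^2g$ is surjective in homology. Here $g_i$ is adjoint to the
restriction of $\gamma$ to $\BB SG_i$.

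Under the equivalence $Y(\cB)\simeq S^2$, the inclusion $\cB\to\cS$ induces
$g_1$. By naturality of $\gamma$, its restriction to
$\BB B_2\subset\BB SG_2$ factors up to homotopy through $\Omega^2g_1$. So, the
restriction of $g_2$ to $\Sigma^2((\BB B_2)_+)$ is homotopic to $g_1\circ q$
for some map $q\colon\Sigma^2((\BB B_2)_+)\to S^2$.

The pair $(\BB SG_2,\BB B_2)$ is equivalent to a torus with one of its
coordinate circles. This circle is a retract of the torus, and the quotient is
$(S^1)_+\wedge S^1\simeq S^1\vee S^2$. Hence
\[
\Sigma^2\bigl((\BB SG_2)_+\bigr)\simeq
\Sigma^2\bigl((\BB B_2)_+\bigr)\vee S^3\vee S^4\,,
\]
where the first summand is given by the inclusion. Let $h$ be the restriction
of $g$ to $S^2\vee S^3\vee S^4$. Then $g\simeq h\circ\rho$, where $\rho$ is the
identity on these three spheres and is $q$ on the remaining summand. Since
$\Omega^2g$ is surjective in homology, so is $\Omega^2h$.
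\end{proof}

\begin{lem}\label{lem:dim}
For every field $\F$ and every $i$, the vector spaces $H_i(SG_\infty;\F)$ and
$H_i(\Omega^2_0(S^2\vee S^3\vee S^4);\F)$ have the same finite dimension.
\end{lem}

\begin{proof}
Multiply the identity of Theorem \ref{thm:hom}\,(1) by $1-u$. By Theorem
\ref{thm:hom}\,(3), the coefficient of $t^i$ on the left becomes a polynomial
in $u$, whose value at $u=1$ is $\dim H_i(SG_\infty;\F)$. On the right, the
factor indexed by $x$ becomes $(1-u)P_1(u,t)=P_2(u^2,t)$. All the other words
have degree at least $2$, so we may set $u=1$, and we get
\[
\sum_{i\ge0}\dim H_i(SG_\infty;\F)\,t^i=P_2(1,t)\prod_{d\ge2}P_d(1,t)^{M_d}\,.
\]
On the other hand, (H) gives
\begin{equation}\label{eq:hm}
\Omega^2(S^2\vee S^3\vee S^4)\simeq
\Omega^2S^2\times\prod_{d\ge2}(\Omega^2S^{d+1})^{M_d}\,,
\end{equation}
and the Hopf fibration gives $\Omega^2_0S^2\simeq\Omega^2S^3$. By (C), the
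space $\Omega^2_0(S^2\vee S^3\vee S^4)$ has the same Poincar\'e series.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:plus}]
Let $h$ be as in Lemma \ref{lem:onto}. The map $\Omega^2h$ induces on $\pi_0$ a
surjective homomorphism $\Z\to\Z$, which must be bijective. It follows that
\[
\Omega^2_0h\colon\Omega^2_0(S^2\vee S^3\vee S^4)\to\Omega^2_0Y
\]
is surjective in homology over every field. By \eqref{eq:gc} and Lemma
\ref{lem:dim}, it is an isomorphism in homology over every field, hence also
over $\Z$. Connected $H$--spaces are simple, thus $\Omega^2_0h$ is a homotopy
equivalence by Whitehead's theorem. We conclude that the double loop map
$\Omega^2h$ is a homotopy equivalence.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:W}]
Combine Theorem \ref{thm:plus} with \eqref{eq:hm}, the equality $M_2=1$, and
the splitting $\Omega^2S^3\simeq S^1\times\Omega^2(S^3\langle3\rangle)$.
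\end{proof}

\section{Proofs of Theorems \ref{thm:pure} and \ref{thm:split}}

Let $\Gamma$ be a simplicial graph, possibly infinite. Take one generator for
each vertex, and impose that two generators commute when the vertices are
adjacent. This presentation defines the {\it graph monoid} $\cM(\Gamma)$ and
the {\it graph group} $G(\Gamma)$. A {\it clique} is a finite set of pairwise
adjacent vertices; the empty set is allowed. If a group $H$ acts on $\Gamma$,
then we denote by $H_c$ the setwise stabilizer of a clique $c$, and by $A_c$
the abelian group $A$ on which $H_c$ acts through the sign of the permutation
of $c$.

The groups $G(\Gamma)\rtimes H$ are graph-wreath products in the sense of
Kropholler and Martino \cite{KM}. The proof of the next proposition adapts the
classical computation of the homology of a wreath product (see \cite{Nak}).

\begin{prop}\label{prop:wreath}
Let $H$ act on $\Gamma$, and let $A$ be an abelian group. Then
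\[
H_i(G(\Gamma)\rtimes H;A)\cong\bigoplus_cH_{i-|c|}(H_c;A_c)\,,
\]
where $c$ runs over a set of representatives of the $H$--orbits of cliques.

Moreover, let $H'$ be a subgroup of $H$ which preserves a subgraph $\Gamma'$,
and let $c$ be a clique of $\Gamma'$ chosen as a representative for both
actions. Then the map induced by $G(\Gamma')\rtimes H'\to G(\Gamma)\rtimes H$
sends the summand of $c$ to the summand of $c$, by the map induced by the
inclusion $H'_c\subset H_c$.
\end{prop}

\begin{proof}
Give $S^1$ the cell structure with one vertex and one edge. For each clique
$c$, take the torus $(S^1)^c$, and glue these tori along their common coordinate
subtori. The resulting complex $T$ is the Salvetti complex of $\Gamma$. It is
an Eilenberg--MacLane space for $G(\Gamma)$: see \cite{CD} for finite graphs,
the general case following by taking the union over the finite full subgraphs.
The group $H$ acts on $T$ by permuting the coordinates, and fixes the unique
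vertex. So, if $E$ is a contractible CW complex whose cells are freely permuted
by $H$, then $(E\times T)/H$ is an Eilenberg--MacLane space for
$G(\Gamma)\rtimes H$.

The complex $T$ has one cell $e_c$ of dimension $|c|$ for each clique $c$. This
cell is the top cell of a torus, hence its cellular boundary is zero. An
element of $H_c$ multiplies $e_c$ by the sign of the permutation that it
induces on $c$. Thus, as a complex of $\Z[H]$--modules,
\[
C_*(T)=\bigoplus_c\mathrm{Ind}_{H_c}^H\,\Z_c\,,
\]
where the summand of $c$ lies in degree $|c|$ and the differential vanishes.

The cells of $E\times T$ are freely permuted by $H$. Therefore, the cellular
chain complex of $(E\times T)/H$ with coefficients in $A$ is
\[
C_*(E)\otimes_H\bigl(C_*(T)\otimes A\bigr)
=\bigoplus_cC_{*-|c|}(E)\otimes_{H_c}A_c\,.
\]
Since $C_*(E)$ is a free resolution of $\Z$ over each $H_c$, this proves the
first assertion. For the second one, we use the same $E$ for $H'$, and we note
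that the Salvetti complex of $\Gamma'$ is a subcomplex of $T$ which contains
$e_c$.
\end{proof}

Now, let $\Gamma_n$ be the graph whose vertices are the elements
$\beta\sigma_i^2\beta^{-1}$ of $B_n$, with $\beta\in B_n$ and $1\le i\le n-1$,
two distinct vertices being adjacent when they commute. The group $B_n$ acts on
$\Gamma_n$ by conjugation. Put $\delta_i=\sigma_i\tau_i$.

\begin{lem}\label{lem:semi}
There is an isomorphism $SG_n\cong G(\Gamma_n)\rtimes B_n$ which is the
identity on $B_n$, and which sends $\beta\delta_i\beta^{-1}$ to the generator
of $G(\Gamma_n)$ given by the vertex $\beta\sigma_i^2\beta^{-1}$.
\end{lem}

\begin{proof}
Paris proved that these formulas define an isomorphism of monoids
$SB_n\cong\cM(\Gamma_n)\rtimes B_n$ (\cite{Par}, Lemmas 2.2 and 2.3). The
monoid $\cM(\Gamma_n)\rtimes B_n$ is presented by the relations of $B_n$, those
of $\cM(\Gamma_n)$, and those which describe the action. Read as a group
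presentation, this defines $G(\Gamma_n)\rtimes B_n$. The lemma follows by
passing to enveloping groups.
\end{proof}

For $0\le2k\le n$, the set
$c_k=\{\sigma_1^2,\sigma_3^2,\dots,\sigma_{2k-1}^2\}$ is a clique of
$\Gamma_n$. We postpone the proof of the next lemma to Section 5.

\begin{lem}\label{lem:cliques}
The cliques $c_k$, $0\le2k\le n$, form a set of representatives of the
$B_n$--orbits of cliques of $\Gamma_n$. The cabling map restricts to an
isomorphism from $N_{k,n-2k}$ onto the stabilizer of $c_k$.
\end{lem}

\begin{proof}[Proof of Theorem \ref{thm:split}]
Let $n=2k+m$, and identify the stabilizer of $c_k$ with $N_{k,m}$ by Lemma
\ref{lem:cliques}. It permutes $c_k$ as it permutes $\{1,\dots,k\}$, thus
$A_{c_k}=A_\eps$. Lemma \ref{lem:semi} and Proposition \ref{prop:wreath} now
give the isomorphism in (1). The homomorphism $SG_n\to SG_{n+1}$ is induced by
the inclusions $B_n\subset B_{n+1}$ and $\Gamma_n\subset\Gamma_{n+1}$. These
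send $c_k$ to $c_k$, and restrict on its stabilizer to the inclusion
$N_{k,m}\to N_{k,m+1}$. So, the rest of (1) follows from the second part of
Proposition \ref{prop:wreath}.

Since $SG_2=\langle\delta_1\rangle\times B_2$, we have
$\hat N_{k,m}=\Z^k\rtimes N_{k,m}$, and $\kappa$ sends the basis of $\Z^k$ to
$\delta_1,\delta_3,\dots,\delta_{2k-1}$. In other words, $\kappa$ is the map
$G(\Gamma')\rtimes H'\to G(\Gamma_n)\rtimes B_n$, where $\Gamma'$ is the
complete graph on $c_k$ and $H'=N_{k,m}$. The clique $c_k$ has the same
stabilizer in $H'$ as in $B_n$. By Proposition \ref{prop:wreath}, the image of
$H_i(\hat N_{k,m};A)$ therefore contains the whole summand of $c_k$. This holds
for every $k$, and (2) follows.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:pure}]
Let $PB_n$ be the pure braid group. Each $\delta_i$ has trivial image in
$\Sym_n$, thus $SP_n=G(\Gamma_n)\rtimes PB_n$ by Lemma \ref{lem:semi}. Let
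$n=2k+m$. The image of $\kappa(N_{k,m})$ in $\Sym_n$ has order $2^k\,k!\,m!$.
By Lemma \ref{lem:cliques}, the group $PB_n$ has therefore $n!/(2^k\,k!\,m!)$
orbits on the cliques with $k$ elements. The stabilizer of each such clique is
conjugate in $B_n$ to
\[
\kappa(N_{k,m})\cap PB_n=\kappa\bigl((PB_2)^k\times PB_{k+m}\bigr)
\cong\Z^k\times PB_{n-k}\,,
\]
and it fixes the clique pointwise. By \cite{Arn}, the homology of $PB_r$ is
free abelian, with Poincar\'e polynomial $\prod_{j=1}^{r-1}(1+jt)$. The first
assertion now follows from Proposition \ref{prop:wreath}.

The Poincar\'e polynomial of $SP_n$ has degree $n-1+\lfloor n/2\rfloor$, so
this number is a lower bound for the cohomological dimensions of $SP_n$ and of
$SG_n$. It is also an upper bound. Indeed, $SG_n$ is an extension of $B_n$,
which has cohomological dimension $n-1$, by $G(\Gamma_n)$, whose Salvetti
complex has dimension $\lfloor n/2\rfloor$.
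\end{proof}

\begin{rmks}
\begin{enumerate}
\item The map $\BB\cM(\Gamma)\to\BB G(\Gamma)$ is a homotopy equivalence (see
\cite{Dob} for finite graphs, and pass to the direct limit). By Thomason's
theorem \cite{Tho}, the classifying space of a semi-direct product with $B_n$
is the homotopy quotient by $B_n$ of the classifying space of the first factor.
Hence $\BB SB_n\to\BB SG_n$ is a homotopy equivalence, and Theorem
\ref{thm:hom} also gives the homology of the singular braid monoid.
\item In Theorem \ref{thm:split}, the summand $k=0$ is $H_i(B_n;A)$. In Theorem
\ref{thm:hom}, it corresponds to the single factor indexed by the word $x$.
\end{enumerate}
\end{rmks}

\section{Proof of Lemma \ref{lem:cliques}}

The lemma is clear if $n\le2$, so we suppose that $n\ge3$. We view $B_n$ as the
mapping class group of a disk $D$ with $n$ marked points, relative to the
boundary. Define a {\it pair disk} to be a closed disk in the interior of $D$
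which has exactly two marked points in its interior and none on its boundary.
The vertices of $\Gamma_n$ are the Dehn twists $T_a$ about the boundaries $a$
of the pair disks. For such curves $a,b$ and for $\beta\in B_n$, we have the
following (see \cite{FM}, Section 3.3):
\begin{itemize}
\item $T_a=T_b$ if and only if $a$ and $b$ are isotopic;
\item $T_a$ and $T_b$ commute if and only if $a$ and $b$ are disjoint up to
isotopy;
\item $\beta T_a\beta^{-1}=T_{\beta(a)}$.
\end{itemize}
Let $U_j$ be the standard pair disk around the marked points $2j-1$ and $2j$.
Its mapping class group is generated by $\sigma_{2j-1}$, and the twist about its
boundary is $\sigma_{2j-1}^2$.

\begin{lem}\label{lem:cable}
Let $n=2k+m$. The cabling map is injective on $N_{k,m}$, and $\kappa(N_{k,m})$
is the set of mapping classes having a representative which preserves
$U=U_1\cup\dots\cup U_k$.
\end{lem}

\begin{proof}
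Let $v\in(B_2)^k$ and $\beta\in B_{k,m}$ be such that $\kappa(v\beta)=1$. The
permutation of $\kappa(v\beta)$ is trivial, hence $\beta$ and all the components
of $v$ are pure. Deleting the strings $2,4,\dots,2k$ from $\kappa(v\beta)$
gives back $\beta$, so $\beta=1$. Then the linking number of the strings $2j-1$
and $2j$ shows that the $j$-th component of $v$ is trivial. This proves the
injectivity.

Let $\bar D$ be the disk with $k+m$ marked points obtained from $D$ by
collapsing each $U_j$ to a marked point. A homeomorphism $f$ of $D$ which fixes
the boundary and preserves $U$ and the set of marked points induces a
homeomorphism $\bar f$ of $\bar D$, whose class lies in $B_{k,m}$. For
$\beta\in B_{k,m}$, a representative $g$ of $\kappa(\beta)$ is obtained by
moving the disks $U_j$ along the first $k$ strings of $\beta$ without rotating
them, and the remaining marked points along the other strings. This
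representative preserves $U$, and $\bar g$ represents $\beta$. The elements of
$\kappa((B_2)^k)$ have representatives supported in $U$. Hence every element of
$\kappa(N_{k,m})$ has a representative which preserves $U$.

Conversely, suppose that $f$ preserves $U$. Let $\beta$ be the class of
$\bar f$, and let $g$ be as above. Replacing $f$ by $g^{-1}f$, we may assume
that $\bar f$ is isotopic to the identity. In particular $f$ preserves each
$U_j$, and, after an isotopy, it fixes each $\partial U_j$ pointwise. The
restriction of $f$ to the closure of $D\setminus U$ then lies in the kernel of
the homomorphism which caps each $\partial U_j$ with a once-marked disk. This
kernel is generated by the twists about the curves $\partial U_j$ (\cite{FM},
Proposition 3.19). Thus $f$ is isotopic to a homeomorphism supported in $U$,
and its class belongs to $\kappa((B_2)^k)$.
\end{proof}

\begin{proof}[Proof of Lemma \ref{lem:cliques}]
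Let $c=\{T_{a_1},\dots,T_{a_k}\}$ be a clique with $k$ elements. The curves
$a_j$ are pairwise non-isotopic and pairwise disjoint up to isotopy. Taking
geodesic representatives for a hyperbolic metric on the punctured disk, we may
assume that they are pairwise disjoint. If two of the pair disks which they
bound were nested, then the two curves would cobound an annulus without marked
points, and would be isotopic. So, these pair disks are pairwise disjoint. It
follows that $2k\le n$, and, by the classification of surfaces, that some
element of $B_n$ carries them to $U_1,\dots,U_k$. Hence $c$ is in the orbit of
$c_k$. Cliques of different cardinalities obviously lie in different orbits.

A braid stabilizes $c_k$ if and only if it permutes the isotopy classes of the
curves $\partial U_1,\dots,\partial U_k$. Two systems of disjoint, pairwise
non-isotopic essential curves which represent the same isotopy classes are
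ambient isotopic (see \cite{FM}, Section 2.3). So, this happens if and only if
the braid has a representative which preserves $U$. We conclude by Lemma
\ref{lem:cable}.
\end{proof}

\end{document}
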